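\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The regularization problem for surfaces]{Deciding the regularization problem for birational maps of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a birational self-map of a projective surface, defined over a finitely generated field of any characteristic. We give an algorithm which decides whether $f$ is conjugate to an automorphism of a projective surface. More precisely, it computes the least number of base points in the conjugacy class of $f$, together with a model where this number is attained. In characteristic zero we also decide whether a finitely generated subgroup of the plane Cremona group is conjugate to a group of automorphisms.
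\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth projective surface. A birational self-map of $S$, or a group of such maps, is \emph{regularizable} if it acts by automorphisms on some smooth projective surface birational to $S$. We study how to recognize this property from the equations. The question is the first one met in the construction of rational surfaces with large automorphism groups. It is also the geometric form of the singularity confinement test of discrete integrable systems \cite{GRP}.\\

Write $b(f)$ for the number of base points of $f\in\Bir(S)$, infinitely near ones included. Blanc and D\'eserti \cite{BD} introduced the conjugacy invariant
$$\mu(f)=\lim_{n\to\infty} b(f^n)/n$$
and proved that it is an integer, which vanishes exactly when $f$ is regularizable. Lonjou and Urech \cite{LU} interpreted $2\mu(f)$ as a translation length in a cube complex. It follows from their work that $\mu(f)$ is the least number of base points of a conjugate of $f$. Listing all conjugates therefore gives upper bounds for $\mu(f)$ which are eventually sharp, but it does not tell us when to stop.

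Other criteria involve the dynamical degree $\lambda(f)=\lim (\deg f^n)^{1/n}$. Diller and Favre \cite{DF} read off regularizability from the action of $f$ on the N\'eron--Severi group of an algebraically stable model. To construct this model one must know whether certain orbits will ever meet the indeterminacy locus. Blanc and Cantat \cite{BC} showed that $f$ is regularizable when $\lambda(f)$ is a Salem number, and Xie \cite{X2} gave an algorithm computing $\lambda(f)$ to any prescribed precision. However, an approximation does not in general distinguish a Pisot number from the Salem numbers accumulating on it. For groups, the known results \cite{GLU,LPU} give regularizability under a hypothesis on each of the infinitely many elements. To our knowledge no decision procedure was available over $\Q$, even for a single plane Cremona map.

A small example shows where the difficulty lies. On $\PP^1\times\PP^1$ consider
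$$f_c(x,y)=\Big(x+1,\ \frac{xy}{x+c}\Big),\qquad c\in\Q.$$
The iterate $f_c^n$ multiplies $y$ by $\prod_{0\le i<n}(x+i)/(x+c+i)$. Hence $b(f_c^n)=2n$ if $c\notin\Z$, and $b(f_c^n)=2\min(n,|c|)$ if $c\in\Z$. The first cancellation may thus come arbitrarily late, although the degree is fixed. Reduction modulo primes does not settle the matter either: $f_{1/2}$ is not regularizable, yet it has finite order modulo every odd prime. What is needed is a computable time after which no first cancellation can occur.

In the following statements $k$ is the algebraic closure of a finitely generated field, and surfaces and maps are given by equations with coefficients in $k$.

\begin{thm}\label{th:main}
There is an algorithm which, given a smooth projective surface $S$ over $k$ and $f\in\Bir(S)$, computes $\mu(f)$ and a birational map $\varphi\colon T\dashrightarrow S$ from a smooth projective surface such that
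$$b(\varphi^{-1}f^n\varphi)=n\,\mu(f)\qquad\text{for all } n\ge 1.$$
In particular, it is decidable whether $f$ is regularizable.
\end{thm}

\begin{thm}\label{th:group}
Assume that $k$ has characteristic zero. There is an algorithm which, given $f_1,\dots,f_s\in\Bir(\PP^2_k)$, decides whether the group they generate is regularizable, and if so produces a surface on which it acts by automorphisms.
\end{thm}

The proof of Theorem \ref{th:main} has a geometric half and an arithmetic half. Dubouloz and Lamy \cite[\S2.2]{DL} observed, for isomorphisms of open surfaces, that minimal resolutions concatenate when base points are in general position. We prove a version of this for arbitrary birational maps, in which curves give a second source of cancellation. We then bound the time of both kinds of cancellation by a maximum principle: away from periodic curves, a point of large height cannot be the highest point of a long orbit segment centred at it. The underlying height inequality goes back to Silverman \cite{Si} for H\'enon maps, and was developed by Wang \cite{Wa} and Xie \cite{X1,X2}. It holds only outside some curves, which we must treat one by one.

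Theorem \ref{th:main} is proved in Section \ref{sec:algo} and Theorem \ref{th:group} in Section \ref{sec:comments}. Section \ref{sec:examples} contains two examples worked out by hand.

\section{The regularization algorithm}\label{sec:algo}

\subsection{Straight models}\label{sec:models}
Surfaces are smooth, projective and irreducible. The field $k$ is an algebraic closure of $K_0=\Q(t_1,\dots,t_r)$ or $K_0=\F_p(t_1,\dots,t_r)$, with $r\ge0$. We use without comment that elimination theory computes images, irreducible components, normalizations, blow-ups, contractions of $(-1)$-curves, intersection numbers and spaces of sections. Surfaces and rational maps over $k$ can be enumerated. So an object with checkable properties can be found by search as soon as it is known to exist.

\subsubsection*{Base points.}
A \emph{model} of $S$ is a surface with a birational map to $S$. We keep the same name for $f$ on all models, and write $b_T(f)$ when the model $T$ has to be specified. We say that $f$ is \emph{regular} on $T$ if it is an automorphism of $T$. The finite set of points where $f$ is not defined is $\Ind(f)$. For an irreducible curve $C$ we write $f(C)$ for its strict image, which is a curve or a point.

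Finitely many models are dominated by a least one, their \emph{join}, denoted by $\vee$. Thus $T\vee T'$ is the minimal resolution of $T\dashrightarrow T'$. A model dominating $T$ and $T'$ equals $T\vee T'$ if and only if none of its $(-1)$-curves is contracted both on $T$ and on $T'$. We have $b(f)=b(f^{-1})$ and $b(fg)\le b(f)+b(g)$, so that
$$n\,\mu(f)\le b(f^n)\le n\,b(f).$$
We call a model \textbf{straight} if on it $b(f^n)=n\,b(f)$ for all $n\ge1$, or equivalently $b(f)=\mu(f)$.

We use two known facts.
\begin{itemize}
\item[(A)] \emph{Every $f\in\Bir(S)$ has a straight model.} Indeed, by \cite{LU} the models are the vertices of an oriented CAT(0) cube complex, in which $f$ moves the vertex $T$ by a distance $2b_T(f)$. By \cite{Ha}, an orientation-preserving automorphism of such a complex fixes a vertex or translates a combinatorial geodesic.
\item[(B)] \emph{Let $f\in\Bir(\PP^2_k)$ satisfy $\lambda(f)=1$. Then $\deg f^n$ is bounded, or grows linearly and $f$ preserves a pencil of rational curves, or grows quadratically and $f$ preserves a pencil of genus one curves. In the linear case $f$ is not regularizable.} See \cite{DF,BD}, and \cite{Ca2} for arbitrary characteristic.
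\end{itemize}

\subsubsection*{Connections.}
A \emph{chain} of length $n\ge0$ is a sequence of distinct points $x_0,\dots,x_n$ of $S$ such that, for $i<n$, the map $f$ is a local isomorphism at $x_i$ and $f(x_i)=x_{i+1}$. A \textbf{connection} of length $n$ is one of the following:
\begin{itemize}
\item a chain with $x_0\in\Ind(f^{-1})$ and $x_n\in\Ind(f)$ (a \emph{point connection});
\item a sequence of irreducible curves $C_0,\dots,C_n$ with $f(C_i)=C_{i+1}$ for $i<n$, where $C_0$ is contracted by $f^{-1}$ and $C_n$ by $f$ (a \emph{curve connection}).
\end{itemize}
The curves of a connection are distinct, since $f$ is injective on non-contracted curves and $C_0$ is not the image of a curve.

\subsubsection*{Fibered and expanding maps.}
We say that $f$ is \textbf{fibered} on $S$ if there are a non-constant morphism $\pi\colon S\to B$ to a smooth projective curve and an automorphism $\tau$ of $B$ with $\pi f=\tau\pi$.

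Let $H$ be a hyperplane section of $S$. Put $\deg f=f^*H\cdot H=\deg f^{-1}$ and $\deg C=H\cdot C$. We say that $f$ is \textbf{expanding} on $S$ if, for some $N\ge1$,
\begin{equation}\label{eq:exp}
\deg f^{2N}>6\deg f^N .
\end{equation}
This holds on every model when $\lambda(f)>1$.

Assume \eqref{eq:exp}. Take a birational morphism $\sigma\colon W\to S$ such that $\sigma_\pm=f^{\pm N}\sigma$ are morphisms. The nef divisors $A=\sigma_+^*H+\sigma_-^*H$ and $M=3\sigma^*H$ satisfy
$$A^2>2\deg f^{2N}>12\deg f^N=2A\cdot M .$$
Hence $(A-M)^2>0$ and $(A-M)\cdot A>0$, and Riemann--Roch shows that
\begin{equation}\label{eq:big}
\sigma_+^*H+\sigma_-^*H-3\sigma^*H\quad\text{is big.}
\end{equation}
Intersecting with the nef pull-back of $H$ by $f^{iN}$, on a higher model, gives $\deg f^{(i+1)N}+\deg f^{(i-1)N}\ge3\deg f^{iN}$. Together with \eqref{eq:exp} this forces exponential growth. So $f$ is expanding if and only if $\lambda(f)>1$; compare \cite{X1}.

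\subsection{Proof of Theorem \ref{th:main}}
We shall establish the following two statements.

\begin{prop}\label{prop:criterion}
If all connections on $S$ have length at most $L$, then $S$ is straight if and only if $b(f^{L+2})=(L+2)\,b(f)$.
\end{prop}

\begin{prop}\label{prop:bound}
Assume that $f$ is fibered or expanding on $S$. Then one can compute:
\begin{enumerate}
\item for given $p,q\in S$, an upper bound for the length of a chain from $p$ to $q$;
\item an upper bound for the lengths of all connections.
\end{enumerate}
\end{prop}

Granting them, the algorithm is as follows. Enumerate the models $T$, together with all candidates $(\pi,\tau)$ and $N$ for the two definitions above. If $b_T(f)=0$, stop. Whenever $f$ is found to be fibered or expanding on $T$, use the two propositions to test whether $T$ is straight, and stop if it is. The output is $T$ and $\mu(f)=b_T(f)$.

We check that the algorithm stops. Let $T$ be a straight model, given by (A). If $\mu(f)=0$ or $\lambda(f)>1$, then $T$ will be accepted. Assume $\mu(f)>0$ and $\lambda(f)=1$. Then $S$ is birationally ruled, since otherwise $f$ is regular on the minimal model. We claim that $\pi f=\tau\pi$ for some non-constant rational map $\pi\colon T\dashrightarrow B$ and some automorphism $\tau$ of $B$. If $S$ is irrational, take the ruling. If $S$ is rational, apply (B): the degrees are unbounded, because a plane map of degree $d$ has at most $3d-3$ base points.

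Let $T'\to T$ be the minimal resolution of $\pi$, consisting of $\beta$ blow-ups. Let $W\to T$ be the minimal resolution of $f$, and $W'\to W$ the minimal resolution of $\pi$ on $W$. The latter consists of at most $\beta$ blow-ups. Since $\pi f=\tau\pi$, both morphisms $W'\to T$ lift to $T'$. Writing $\rho$ for the Picard number, we get
$$b_{T'}(f)\le\rho(W')-\rho(T')\le b_T(f)=\mu(f).$$
So $T'$ is straight and $f$ is fibered on it. Therefore $T'$ will be accepted. \qed

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The condition is clearly necessary. Assume that it holds, and put $b=b(f)$. By subadditivity, $b(f^n)=nb$ for all $n\le L+2$. Regard copies $S_0,S_1,\dots$ of $S$ as models of one another through the maps $f\colon S_i\dashrightarrow S_{i+1}$.

\emph{There is no point connection.} Suppose that $x_0,\dots,x_n$ is one, so $n\le L$. Then $x_n$ is a base point of both $f^{-(n+1)}$ and $f$. Blowing up the union of the base points of these two maps takes fewer than $(n+2)b$ blow-ups, and resolves $f^{n+2}$. This is a contradiction.

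\emph{The sets $\Ind(f^{-a})$ and $\Ind(f^c)$ are disjoint for $a,c\ge1$.} First, no forward orbit starting in $\Ind(f^{-1})$ meets $\Ind(f)$. Otherwise take a shortest such orbit segment. Its points are distinct, and only the first one lies in $\Ind(f^{-1})$. So $f$ is a local isomorphism at each step, and the segment is a connection. Now let $y\in\Ind(f^{-a})$. Iterating $f^{-1}$ from $y$, we reach a point of $\Ind(f^{-1})$, and $y$ lies on the forward orbit of this point. So the forward orbit of $y$ avoids $\Ind(f)$, and $f^c$ is defined at $y$.

\emph{Conclusion.} Suppose that $S$ is not straight, and let $n$ be minimal with $b(f^n)<nb$. Fix $0<a<n$. The join $S_0\vee S_1\vee\dots\vee S_a$ has Picard number at most $\rho(S)+ab$. It dominates $S_0\vee S_a$, whose Picard number is exactly $\rho(S)+ab$, so the two are equal. The same applies to $S_a,\dots,S_n$. Hence the surface
$$Z=S_0\vee S_1\vee\dots\vee S_n=(S_0\vee S_a)\vee(S_a\vee S_n)$$
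is obtained from $S_a$ by two sequences of blow-ups, lying over the disjoint sets $\Ind(f^{-a})$ and $\Ind(f^{n-a})$. In particular $\rho(Z)=\rho(S)+nb>\rho(S_0\vee S_n)$. So $Z$ contains a $(-1)$-curve $E$ contracted both on $S_0$ and on $S_n$. We choose $E$ independently of $a$.

Suppose that $E$ is contracted on $S_a$, say to a point of $\Ind(f^{-a})$. Then $Z\to S_0\vee S_a$ is an isomorphism near $E$. We get a $(-1)$-curve of $S_0\vee S_a$ contracted on both sides, which is impossible. The case of $\Ind(f^{n-a})$ is symmetric. Thus the images of $E$ in $S_1,\dots,S_{n-1}$ are curves. They form a connection of length $n-2$, so $n\le L+2$. This is a contradiction.
\end{proof}

\subsection{Heights}
For $k=\overline{\Q}$ we use the absolute logarithmic Weil height. In general we use the following explicit height of the kind introduced by Moriwaki \cite{Mo}. Let $R$ be $\Z[t_1,\dots,t_r]$ or $\F_p[t_1,\dots,t_r]$. Give its fraction field $K_0$ the following absolute values:
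\begin{itemize}
\item in characteristic zero, the Gauss extensions of the $p$-adic absolute values, and the absolute values $a\mapsto|a(z)|$, where $z\in(S^1)^r$ has algebraically independent coordinates;
\item $a\mapsto\exp(\deg a)$;
\item $a\mapsto\exp(-(\deg Q+m(Q))\operatorname{ord}_Qa)$, for each non-constant irreducible $Q\in R$ up to units. Here $m(Q)$ is the logarithmic Mahler measure in characteristic zero, and $m(Q)=0$ otherwise.
\end{itemize}
The archimedean ones are weighted by the Haar probability measure, and the others by the counting measure. Factoring in $R$ gives the product formula. On a finite extension we average over the embeddings in an algebraic closure of each completion. This defines
$$h(x_0:\dots:x_n)=\int\log\max_i|x_i|_v\,dv\ \ge0$$
on $\PP^n(k)$. The height is additive under Segre embeddings, and is multiplied by $d$ under the Veronese embedding of degree $d$.

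Let $a\in k$ have minimal polynomial $\sum_{i\le e}a_iX^i$, with coprime $a_i\in R$. Comparing roots and coefficients at each absolute value gives
$$|e\,h(a)-h(a_0:\dots:a_e)|\le e\log2 .$$
Moreover $h(a_0:\dots:a_e)$ equals $\max\deg a_i$, plus $\int\log\max|a_i(z)|\,dz$ in characteristic zero. The degree and the Mahler measure of a polynomial explicitly bound its coefficients. Two consequences follow:
\begin{itemize}
\item[(H1)] one can compute an upper bound for the height of a given point;
\item[(H2)] given a finite extension $K$ of $K_0$ and a bound $c$, the number of points of $\PP^n(K)$ of height at most $c$ is finite, with a computable upper bound.
\end{itemize}

\begin{lem}\label{lem:height}
Let $W$ be a smooth projective curve or surface. Let $\phi,\psi$ be morphisms from $W$ to projective spaces such that $\phi^*\mathcal O(1)\otimes\psi^*\mathcal O(-1)$ is big. One can compute an effective divisor $D$ in some positive multiple of this class, and a constant $c$, such that $h(\psi(w))\le h(\phi(w))+c$ for all $w\notin D$.
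\end{lem}

\begin{proof}
Find $m\ge1$ and a non-zero section $s$ of $\phi^*\mathcal O(m)\otimes\psi^*\mathcal O(-m)$, and let $D$ be its divisor. Let $u=(u_j)$ and $(v_i)$ be the sections defining $\phi$ and $\psi$. The section ring of $\phi^*\mathcal O(1)$ is finite over $k[u]$. So each $y_i=sv_i^m$ satisfies an equation
$$y_i^e+Q_1(u)y_i^{e-1}+\dots+Q_e(u)=0,$$
with $Q_l$ homogeneous of degree $lm$, which we find by search. Evaluate at $w$, after choosing a basis of the fibre of $\phi^*\mathcal O(1)$. At each absolute value we get $|y_i(w)|_v\le c_v\max_j|u_j(w)|_v^m$. Here $c_v$ is the maximum of $1$ and the absolute values of all the coefficients, multiplied by an explicit integer if $v$ is archimedean. If $s(w)\ne0$, the point with coordinates $y_i(w)$ has height $m\,h(\psi(w))$. Integrating and using (H1) gives the result.
\end{proof}

\begin{lem}\label{lem:curve}
Let $\tau$ be an automorphism of a smooth projective curve $B$, and let $u,v\in B$. One can decide whether $\tau^n(u)=v$ for some $n\ge0$, and find the least such $n$. In particular one can decide whether $u$ is periodic.
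\end{lem}

\begin{proof}
It suffices to bound the least $n$. In genus at least $2$ we use the order of $\tau$. In genus $0$ we may assume that $\tau$ is $z\mapsto z+1$ or $z\mapsto az$; the first case is immediate, as is that of a fixed point $u$. In genus $1$ the map $\tau^{24}$ is a translation, and we treat each class of $n$ modulo $24$ separately.

We are left with an equation $na=w$ in a group $G(K)$, where $G$ is the multiplicative group or an elliptic curve and $K$ is finite over $K_0$. On $G$ there is a function $\hat h$ with $|\hat h-h|\le c$, for a computable $c$, and $\hat h(na)=n^\epsilon\hat h(a)$ with $\epsilon\in\{1,2\}$. It is $h$ itself in the first case. In the second it is Tate's limit, and $c$ comes from the duplication formula.

Let $M$ bound the number of points of $G(K)$ with $h\le c+1$. If two of $a,2a,\dots,(M+1)a$ coincide, then $a$ has order at most $M$. Otherwise one of them has $\hat h>1$. Then $\hat h(a)\ge(M+1)^{-2}$, and $n\le(M+1)^2(h(w)+c)$.
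\end{proof}

\subsection{Proof of Proposition \ref{prop:bound}}
The \emph{orbit} of an irreducible curve $C=C_0$ is the sequence $C_{i+1}=f(C_i)$. It \emph{stops} if some $C_i$ is contracted by $f$. An orbit which does not stop is periodic or consists of distinct curves. The bound on point connections in (2) follows from (1), so in (2) we only have to consider curves.

\begin{lem}\label{lem:oncurve}
If $p$ lies on a given curve $C$ whose orbit stops or is periodic, one can bound the length of a chain from $p$ to a given point $q$.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_n$ be such a chain. A local isomorphism at $x_i$ contracts no curve through $x_i$. So $C_0,\dots,C_n$ are curves, and $x_i\in C_i$. This bounds $n$ if the orbit stops.

Suppose that $C$ has period $m$. Let $\nu\colon\tilde C\to C$ be the normalization, $\tau$ the automorphism of $\tilde C$ induced by $f^m$, and $u$ a point over $p$. Let $\nu_j\colon\tilde C\to S$ be the non-constant morphism extending $f^j\nu$. Then $x_{am+j}=\nu_j(\tau^au)$. If $u$ has period $e$, then $n<me$, because the $x_i$ are distinct. If $u$ is not periodic, each point of the finite sets $\nu_j^{-1}(q)$, $0\le j<m$, is of the form $\tau^au$ for at most one $a$. Lemma \ref{lem:curve} distinguishes the two cases and computes these values of $a$.
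\end{proof}

\subsubsection*{The fibered case.}
If $\pi(p)$ is not periodic under $\tau$, the equation $\tau^n\pi(p)=\pi(q)$ has at most one solution, and Lemma \ref{lem:curve} finds it. If $\pi(p)$ is periodic, let $C$ be a component through $p$ of its fibre. The orbit of $C$ stays among the components of finitely many fibres, so Lemma \ref{lem:oncurve} applies. This proves (1).

The finitely many curves contracted by $f$ or $f^{-1}$ lie in fibres. Let $C_0,\dots,C_n$ be a connection. If $\pi(C_0)$ is not periodic, then $n$ is the unique solution of $\tau^n\pi(C_0)=\pi(C_n)$. Otherwise $n$ is less than the number of components of the fibres over the orbit of $\pi(C_0)$. This proves (2).

\subsubsection*{The expanding case.}
Apply Lemma \ref{lem:height} to the class \eqref{eq:big}, using Segre and Veronese embeddings. We get an effective divisor $D$ on $W$ and a constant $c$. Put $\Delta=\sigma(D)$. If $x\notin\Delta$ and $f^{\pm N}$ are defined at $x$, then
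\begin{equation}\label{eq:heights}
h(f^Nx)+h(f^{-N}x)\ge3h(x)-c .
\end{equation}
If $C\not\subset\Delta$ is an irreducible curve and $f^{\pm N}(C)$ are curves, intersecting $D$ with the strict transform of $C$ gives
\begin{equation}\label{eq:degrees}
\deg f^N(C)+\deg f^{-N}(C)\ge3\deg C .
\end{equation}

\begin{lem}\label{lem:degrees}
Let $f$ be expanding.
\begin{enumerate}
\item The orbit of an irreducible curve stops, is periodic, or has unbounded degree, and one can decide which case occurs.
\item There are finitely many periodic curves, and one can compute them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathcal E$ be the finite set of irreducible curves which lie in $\Delta$ or are contracted by one of $f,\dots,f^N$. Let $e$ bound their degrees, and put $d_i=\deg C_i$. If $i\ge N$ and $C_i\notin\mathcal E$, the orbit continues up to $C_{i+N}$, and \eqref{eq:degrees} gives
\begin{equation}\label{eq:double}
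d_i\ge d_{i-N}\ \Longrightarrow\ d_{i+N}\ge2d_i .
\end{equation}
We compute the orbit until it stops, or repeats, or reaches an index $i\ge N$ with $d_i>e$ and $d_i\ge d_{i-N}$. In the last event, induction with \eqref{eq:double} shows that the orbit never stops and has unbounded degree.

One of the three events does occur. Indeed, an infinite orbit of distinct curves eventually avoids $\mathcal E$. The positive integers $d_i,d_{i+N},d_{i+2N},\dots$ cannot decrease forever, and from then on they at least double at each step.

(2) Suppose that no curve of a periodic orbit lies in $\Delta$. Summing \eqref{eq:degrees} over the orbit gives $2\sum d_i\ge3\sum d_i$, which is absurd. So it suffices to apply (1) to the components of $\Delta$.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $f$ be expanding. One can compute $N_1$ and $c_1$ with the following property. Let $x_{-N_1},\dots,x_{N_1}$ be points such that, for $i<N_1$, the map $f$ is a local isomorphism at $x_i$ with $f(x_i)=x_{i+1}$. If $x_0$ lies on no periodic curve and $h(x_0)>c_1$, then $h(x_j)>h(x_0)$ for some $j$.
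\end{lem}

\begin{proof}
We impose finitely many lower bounds on $N_1$ and $c_1$. For $x_0\notin\Delta$, it is enough by \eqref{eq:heights} to have $N_1\ge N$ and $c_1\ge c$. We also require that $c_1$ bound the heights of the isolated points of $\Delta$. It remains to treat $x_0\in C$, where $C\subset\Delta$ is a non-periodic irreducible curve.

If the orbit of $C$ stops, take $N_1$ larger than its length. Then $x_0\in C$ is impossible. Otherwise Lemma \ref{lem:degrees} provides $j\ge1$ with $\deg f^j(C)>2\deg C$. Lemma \ref{lem:height}, on the normalization of $C$, gives a constant $c'$ such that $h(f^jx)\ge2h(x)-c'$ for all $x\in C$ at which $f^j$ is defined, outside an explicit finite set. Take $N_1\ge j$, and $c_1$ larger than $c'$ and than the heights of that finite set.
\end{proof}

We can now finish the proof of Proposition \ref{prop:bound}. Assertion (2) follows from Lemma \ref{lem:degrees}, applied to the curves contracted by $f^{-1}$. For (1), by Lemmas \ref{lem:oncurve} and \ref{lem:degrees} we may assume that $p$ lies on no periodic curve. Then no point of a chain $x_0,\dots,x_n$ from $p$ to $q$ lies on one.

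By Lemma \ref{lem:max}, a point of maximal height in the chain either has height at most $c_1$, or is within $N_1$ steps of $p$ or $q$. The points of the second kind belong to a finite list, obtained by iterating $f$ from $p$ and $f^{-1}$ from $q$ for as long as they are local isomorphisms, at most $N_1$ times. So (H1) gives a computable bound for all the $h(x_i)$. The $x_i$ are distinct, and rational over a field of definition of $S$, $f$ and $p$. Hence (H2) bounds $n$. \qed

\section{Comments and complements}\label{sec:comments}

We first restate Theorem \ref{th:main} as a finite test, and then turn to groups.

\subsection{Relation with the singularity confinement test}
In practice one tests for confinement by iterating the map a few times and watching for cancellations. Over $\overline{\Q}$ the number of iterations needed can be fixed in advance, provided it is allowed to depend on the arithmetic of the coefficients. The maps $f_c$ of the introduction show that it cannot depend on the degree alone.

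\begin{cor}
There is a computable function $n(d)$ with the following property. Let $f$ be a plane Cremona map of degree at most $d$, whose coefficients lie in a number field of degree at most $d$ and have height at most $d$. Then $f$ is regularizable if and only if $b(f^{n(d)})<n(d)$.
\end{cor}

\begin{proof}
One can list a finite set of Cremona maps containing all such $f$. For each regularizable one, Theorem \ref{th:main} gives a regularizing map $\varphi$, and then $b(f^n)\le b(\varphi)+b(\varphi^{-1})$ for all $n$. Take $n(d)\ge1$ larger than all these bounds. If $f$ is not regularizable, then $b(f^n)\ge n\mu(f)\ge n$ for all $n$.
\end{proof}

We make no claim about the growth of $n(d)$, nor about the running time of the algorithms.

\subsection{Finitely generated groups}
In this paragraph $k$ has characteristic zero, and $\Gamma\subset\Bir(\PP^2_k)$ is generated by a finite symmetric set $\Sigma$. Our goal is to attach a finite certificate to every such group which is not regularizable.

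We identify a closed point of a model with its local ring in $k(\PP^2)$, so that $\Gamma$ acts on the set of all these points. We say that $q$ is \emph{above} $p$ if its local ring dominates that of $p$. Then $q$ is reached from $p$ by a unique sequence of blow-ups. For a model $T$, let $\B(T)$ be the set of points equal to or above a point of $T$. The \emph{depth} of $q\in\B(T)$ is the number of blow-ups needed to reach it from $T$. The base points of $T\dashrightarrow T'$ form the finite set $\B(T)\setminus\B(T')$, and $\B(T\vee T')=\B(T)\cap\B(T')$. In particular, on $T$ we have $\Base(\gamma)=\B(T)\setminus\gamma^{-1}\B(T)$.

\begin{lem}\label{lem:periodic}
Let $g$ be an automorphism of a rational surface $T$.
\begin{enumerate}
\item One can decide whether a given $p\in\B(T)$ is periodic under $g$.
\item If $\lambda(g)>1$ and $T,g$ are defined over a finite extension $K$ of $K_0$, then only finitely many periodic points of $T(K)$ lie outside the periodic curves.
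\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\lambda(g)=1$, some iterate of $g$ preserves a pencil. This follows from (B) and from the fact that a plane map of infinite order whose iterates have bounded degree is conjugate to a linear map \cite{BD}. Find such a pencil by search. Its base points are periodic, and we blow them up. So in all cases we may assume that $g$ is fibered or expanding.

A point $x\in T$ is periodic if and only if there is a chain from $g(x)$ to $x$, which Proposition \ref{prop:bound} decides. Apply this to the point $x$ below $p$. If $x$ is not periodic, neither is $p$. If it is, blow up its orbit and use induction on the depth of $p$.

(2) Apply Lemma \ref{lem:max} to a point of maximal height in a periodic orbit, and use (H2).
\end{proof}

\begin{lem}\label{lem:minimal}
Let $g$ be a regularizable plane map with $\lambda(g)>1$. After replacing $g$ by an iterate, one can compute a model $T$ on which $g$ is regular, and which is dominated by every model on which $g$ is regular.
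\end{lem}

\begin{proof}
Start from any model on which $g$ is regular, and compute its periodic curves by Lemma \ref{lem:degrees}. If one is a $(-1)$-curve, pass to an iterate preserving it and contract it. We end with a model $T$ without periodic $(-1)$-curves.

Every periodic curve $C\subset T$ has $C^2<0$. Indeed, apply \eqref{eq:big} to an iterate preserving $C$, with $W=T$: this big class has intersection $-\deg C$ with $C$.

Let $g$ be regular on $T'$. Then it is regular on $W=T\vee T'$. If $W\ne T'$, there is a $(-1)$-curve $E\subset W$ contracted on $T'$ and not on $T$. It is periodic, since $g$ permutes the curves contracted on $T'$. Its image $C\subset T$ therefore has $C^2<0$, and $K_T\cdot C\le K_W\cdot E=-1$. So $C$ is a periodic $(-1)$-curve, a contradiction.
\end{proof}

Suppose now that $g\in\Gamma$ and $T$ are as in Lemma \ref{lem:minimal}. Taking base points on $T$, put
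$$P_0=\bigcup_{s\in\Sigma}\Base(s),\qquad P=\bigcup_{\gamma\in\Gamma}\Base(\gamma).$$
If $p\in P$, some word in $\Sigma$ takes $p$ out of $\B(T)$. Following it up to the step before the first exit, we join $p$ to $P_0$ by generators while staying in $\B(T)$. Conversely, every translate of a point of $P_0$ can be taken out of $\B(T)$. Thus
$$P=(\Gamma P_0)\cap\B(T).$$
It follows that $\gamma P$ and $P$ differ by a finite set, for each $\gamma\in\Gamma$. Note also that a point of $\B(T)$ below a point of $P$ is in $P$.

\emph{The group $\Gamma$ is regularizable if and only if $P$ is finite.} If $P$ is finite, blowing it up gives a model $T'$ such that $\B(T')=\bigcap_\gamma\gamma\B(T)$ is invariant. If $\Gamma$ is regular on $T'$, then $T'$ dominates $T$ by Lemma \ref{lem:minimal}, so $P\subset\B(T)\setminus\B(T')$.

A \textbf{wandering triple} $(\gamma,T',p)$ consists of an element $\gamma\in\Gamma$, a model $T'$ on which $\gamma$ is regular, and a point $p\in P\cap\B(T')$ which is not periodic under $\gamma$. All but finitely many points of the $\gamma$-orbit of such a $p$ lie in $\B(T)$, hence in $P$. So a wandering triple proves that $\Gamma$ is not regularizable.

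\begin{prop}\label{prop:wandering}
If every element of $\Gamma$ is regularizable and there is no wandering triple, then $P$ is finite.
\end{prop}

\begin{proof}
The hypotheses imply:
\begin{itemize}
\item[$(*)$] every point of $P$ is periodic under $g$, and for each $\gamma\in\Gamma$ all but finitely many points of $P$ are periodic under $\gamma$.
\end{itemize}
Choose a finite extension $K$ of $K_0$ over which the model $T$, the generators and the points of $P_0$ are defined. The group $\Gal(k/K)$ commutes with $\Gamma$, so it fixes every point of $P$.

We identify a prime divisor $E$ of a model with its valuation ring, and write $\tilde E$ for the associated smooth projective curve. A point $p$ \emph{lies on} $E$ if this ring is a localization of the local ring of $p$. The branches of $E$ at $p$ are then finitely many points of $\tilde E$. Let $X_E\subset\tilde E$ be the set of branches at all points of $P$ lying on $E$. Call $E$ \emph{heavy} if $X_E$ is infinite. As $\gamma P$ and $P$ differ by a finite set, $\Gamma$ permutes the heavy divisors.

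\emph{Step 1: a point $p_0\in P$ lies on finitely many heavy divisors.} Blow up the finite $g$-orbits of the points of $\B(T)$ strictly below $p_0$. We get a model $T_1$ over $K$, containing $p_0$, on which $g$ is regular. A divisor through $p_0$ is a curve of $T_1$. If it is heavy, it contains infinitely many points of $T_1$ belonging to $P$. These are periodic and $K$-rational. By Lemma \ref{lem:periodic}(2), the divisor is one of the finitely many periodic curves of $T_1$.

\emph{Step 2: there is no heavy divisor.} Suppose that $E$ is heavy, and let $\Gamma_E$ be its stabilizer. If $p\in P$ lies on $E$, the pair $(p,E)$ is a translate of a pair $(p_0,E_0)$, where $p_0\in P_0$ lies on the heavy divisor $E_0$. By Step 1 there are finitely many such pairs. So $X_E$ is contained in finitely many orbits of $\Gamma_E$.

By $(*)$, each element of $\Gamma_E$ has infinitely many periodic points on $\tilde E$, so it acts on $\tilde E$ with finite order. These automorphisms are all defined over one finitely generated field $K'$ of characteristic zero, over which we may assume that $\tilde E$ has a point. A torsion group of such automorphisms is finite. This is clear in genus at least $2$. In genus $1$ it follows from the finiteness of the torsion of $\tilde E(K')$. In genus $0$, torsion elements of $\PGL_2(K')$ have bounded order, and Burnside's theorem on linear groups of finite exponent applies. So $X_E$ is finite, a contradiction.

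\emph{Step 3: $P$ has finitely many points of each depth.} In depth zero this follows from Lemmas \ref{lem:degrees}(2) and \ref{lem:periodic}(2) and from Step 2. A point $p\in P$ has finitely many immediate successors in $P$, because its exceptional divisor is not heavy.

\emph{Step 4: the depth is bounded on $P$.} We use a pigeonhole argument from the theory of almost automorphisms of trees \cite{LW,GLU}. Choose $D$ such that the points of $P_0$ have depth less than $D$, and such that a generator $s$ changes the depth of $p$ by at most $D$ whenever $p,sp\in\B(T)$. This is possible because $\B(T)$ and $s^{-1}\B(T)$ differ by a finite set. Let $M$ be the number of points of $P$ of depth less than $2D$.

Suppose that some $p\in P$ has depth at least $M+D$. Take a path $p_0,\dots,p_l=p$ in $P$, with $p_0\in P_0$ and $p_{t+1}=s_tp_t$, $s_t\in\Sigma$. For $0\le j\le M$, let $t_j$ be the least index such that $p_t$ has depth at least $j+D$ for all $t\ge t_j$. Then $t_j\ge1$, and $p_{t_j}$ has depth less than $j+2D$.

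For $t\ge t_j$, let $a_{j,t}\in P$ be the point $j$ steps below $p_t$. It has depth at least $D$, so it is not a base point of $s_t$. Therefore $s_ta_{j,t}=a_{j,t+1}$ for $t<l$. The $M+1$ points $a_{j,t_j}$ have depth less than $2D$, so
$$a_{j,t_j}=a_{j',t_{j'}}=:a\qquad\text{for some } j<j'.$$
The element $u=s_{t_{j'}-1}\cdots s_{t_j}$ sends $a$ to $a_{j,t_{j'}}$, which is $j'-j$ steps above $a$. So $a,ua,u^2a,\dots$ are distinct points, each above the previous one. They all lie in $(\Gamma P_0)\cap\B(T)=P$, and none is periodic under $u$. This contradicts $(*)$.

Steps 3 and 4 show that $P$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
Run the following three procedures in parallel.
\begin{enumerate}
\item Search for a model on which all the generators are regular. If one is found, return it.
\item Apply Theorem \ref{th:main} to the elements of $\Gamma$ in turn. Answer no if one has $\mu>0$.
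\item Search for $g\in\Gamma$ and a model on which $g$ is regular and expanding. Compute $T$ by Lemma \ref{lem:minimal}. Then search for a wandering triple, using Lemma \ref{lem:periodic}(1). Answer no if one is found.
\end{enumerate}
Any answer given is correct. Suppose that (2) and (3) never answer; we must show that $\Gamma$ is regularizable. Every element of $\Gamma$ is regularizable. If one has $\lambda>1$, Proposition \ref{prop:wandering} applies. So assume that $\lambda=1$ on $\Gamma$.

If every element of $\Gamma$ has iterates of bounded degree, then the finitely generated group $\Gamma$ has bounded degree, by the main theorem of \cite{LPU}. A group of bounded degree is regularizable (Weil; see \cite{LU}). Otherwise, by (B), some element has quadratic degree growth and preserves a pencil of genus one curves. A subgroup of $\Bir(\PP^2_k)$ which contains such an element, and none with $\lambda>1$, preserves this pencil \cite{Ca1,Ca2}. Then $\Gamma$ acts by automorphisms on the relatively minimal model of the genus one fibration. In all cases procedure (1) stops.
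\end{proof}

Step 2 above fails in positive characteristic, where $\PGL_2(K')$ may have infinite torsion subgroups. We do not know whether Theorem \ref{th:group} holds over $\overline{\F_p(t)}$.

\section{Examples}\label{sec:examples}

The first example concerns curve connections. The second shows how heights rule out point connections.

\subsection{A blown-up automorphism}
Let $g$ be an automorphism of a surface, $p$ a non-periodic point, and $p_i=g^i(p)$. Let $f$ be the map induced by $g$ on the blow-up of $p_0,\dots,p_L$. Then $\Ind(f)=\{p_{-1}\}$ and $\Ind(f^{-1})=\{p_{L+1}\}$, so there is no point connection. The exceptional curves form the only curve connection, which has length $L$. One finds
$$b(f^n)=\min(n,L+1).$$
So the model is algebraically stable in the sense of \cite{DF}, but it is not straight. The exponent $L+2$ in Proposition \ref{prop:criterion} cannot be lowered.

\subsection{A recurrence of order two}
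On $\PP^1\times\PP^1$ over $\overline{\Q}$, consider
$$f(x,y)=\Big(y,\ 2+\frac{R(y)}{x}\Big),\qquad R(y)=\Big(\frac{y}{y-1}\Big)^3 .$$
We have $b(f)=6$, $\Ind(f)=\{(0,0),(\infty,1)\}$ and $\Ind(f^{-1})=\{(0,2),(1,\infty)\}$. The orbits of the last two points begin as follows:
\begin{gather*}
(0,2)\mapsto(2,\infty)\mapsto(\infty,\tfrac52)\mapsto(\tfrac52,2)\mapsto(2,\tfrac{26}5),\\
(1,\infty)\mapsto(\infty,3)\mapsto(3,2)\mapsto(2,\tfrac{14}3)\mapsto(\tfrac{14}3,\tfrac{4034}{1331}).
\end{gather*}
Put $\|a/b\|=\max(|a|,|b|)$ for a fraction in lowest terms. Let $f(x,y)=(y,z)$, with $x\in\Q^*$ and $y\in\Q\setminus\{0,1\}$. The relation $R(y)=x(z-2)$ gives
$$\|y\|^3\le24\,\|x\|\,\|z\|,$$
which plays the role of \eqref{eq:heights}. If $\|y\|>24$ and $\|y\|\ge\|x\|$, then $\|z\|>\|y\|$. Both orbits have reached this range. Their heights increase from then on, so they never meet $\Ind(f)$.

The curves contracted by $f^{-1}$ are $x=0$ and $x=1$, and those contracted by $f$ are $y=0$ and $y=1$. We have
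$$\{x=0\}\mapsto\{y=\infty\}\mapsto\{x=\infty\}\mapsto\{y=2\}\mapsto\{x=2\}.$$
The later images of $x=2$, and the images of $x=1$, are parametrized by pairs $(u_n(t),u_{n+1}(t))$ of rational functions. Here $\deg u_1=1$, $\deg u_2=3$ and $\deg u_{n+1}\ge3\deg u_n-\deg u_{n-1}$. No $u_n$ is constant, so these orbits never stop.

There is thus no connection of either kind. By Proposition \ref{prop:criterion} and its proof, $\PP^1\times\PP^1$ is straight. Hence $\mu(f)=6$: every birational conjugate of $f$ has at least six base points.

\begin{thebibliography}{99}

\bibitem{BC} J. Blanc and S. Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. \textbf{29} (2016), 415--471.

\bibitem{BD} J. Blanc and J. D\'eserti, \emph{Degree growth of birational maps of the plane}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 507--533.

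\bibitem{Ca1} S. Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) \textbf{174} (2011), 299--340.

\bibitem{Ca2} S. Cantat, \emph{The Cremona group}, Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. \textbf{97.1}, Amer. Math. Soc., 2018, 101--142.

\bibitem{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{DL} A. Dubouloz and S. Lamy, \emph{Variations on log Sarkisov program for surfaces}, arXiv:0802.2441, version of January 2009. Revised as \emph{Automorphisms of open surfaces with irreducible boundary}, Osaka J. Math. \textbf{52} (2015), 747--791.

\bibitem{GLU} A. Genevois, A. Lonjou and C. Urech, \emph{Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, Int. Math. Res. Not. (2024).

\bibitem{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou, \emph{Do integrable mappings have the Painlev\'e property?}, Phys. Rev. Lett. \textbf{67} (1991), 1825--1828.

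\bibitem{Ha} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, Ann. Math. Qu\'e. \textbf{47} (2023), 249--261.

\bibitem{LW} A. Le Boudec and P. Wesolek, \emph{Commensurated subgroups in tree almost automorphism groups}, Groups Geom. Dyn. \textbf{13} (2019), 1--30.

\bibitem{LPU} A. Lonjou, P. Przytycki and C. Urech, \emph{Finitely generated subgroups of algebraic elements of plane Cremona groups are bounded}, J. \'Ec. polytech. Math. \textbf{11} (2024).

\bibitem{LU} A. Lonjou and C. Urech, \emph{Actions of Cremona groups on CAT(0) cube complexes}, Duke Math. J. \textbf{170} (2021), 3703--3743.

\bibitem{Mo} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{Si} J. H. Silverman, \emph{Geometric and arithmetic properties of the H\'enon map}, Math. Z. \textbf{215} (1994), 237--250.

\bibitem{Wa} L. Wang, \emph{Periodic points and arithmetic degrees of certain rational self-maps}, J. Math. Soc. Japan \textbf{76} (2024).

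\bibitem{X1} J. Xie, \emph{Periodic points of birational transformations on projective surfaces}, Duke Math. J. \textbf{164} (2015), 903--932.

\bibitem{X2} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
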